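# The natural pseudo-distance, the Gromov–Hausdorff distance and the interleaving distance are hard to approximate within polynomial factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is NP-hard to approximate the following distances within $n^{1/3-\varepsilon}$: the natural pseudo-distance of functions on a surface, the interleaving distance of merge trees, the Gromov–Hausdorff distance of ultrametric spaces and of metric trees, and the interleaving distance of two-parameter persistence modules. The best previous hardness factors were below 3. Under a standard lattice assumption we obtain the factor $n^{1-\varepsilon}$, which matches $O(n)$-approximation algorithms.

## 1. Introduction

Frosini and Jabłoński [FJ] compare functions on a space $\Sigma$ by the natural pseudo-distance
$$d_G(\varphi,\psi)=\inf_{g\in G}\|\varphi-\psi\circ g\|_\infty,\qquad G\le \mathrm{Homeo}(\Sigma).$$
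For a family $\mathcal F$ of non-expansive $G$-equivariant operators, let $D^{\mathcal F}_{match}$ be the supremum, over $F\in\mathcal F$, of the bottleneck distance between the persistence diagrams of $F\varphi$ and $F\psi$. They prove $D^{\mathcal F}_{match}\le d_G$, with equality when $\mathcal F$ contains all such operators. They ask for a good dictionary of operators, and note that quickly approximating $d_G$ is unsolved even for $G=\mathrm{Homeo}(\Sigma)$.

The same approximation question has been open for the other basic distances of shape comparison. We treat five of them together.

- **(P1)** $d_G$ for real piecewise linear functions with $n$ vertices on a fixed compact connected surface $\Sigma$. Here $G$ is any group containing all homeomorphisms supported in a fixed square $Q\subset\Sigma$.
- **(P2)** The interleaving distance $d_I$ of merge trees with $n$ nodes.
- **(P3)** The Gromov–Hausdorff distance $d_{GH}$ of $n$-point ultrametric spaces.
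- **(P4)** $d_{GH}$ of geodesic metric trees with $n$ vertices.
- **(P5)** $d_I$ of persistence modules over $\mathbb R^2$ with $n$ generators and relations, over a fixed finite field $\Bbbk$.

Recall that $d_{GH}$ is half the infimal distortion of a correspondence. A $\delta$-interleaving of functors $M,N$ on $\mathbb R$ or $\mathbb R^2$ is a pair of natural maps $M\to N(\cdot+\delta\mathbf 1)$ and $N\to M(\cdot+\delta\mathbf 1)$ whose composites are the structure maps. The infimum of such $\delta$ is $d_I$. A merge tree is viewed as a set-valued functor on $\mathbb R$.

### Previous results

| Problem | Best known NP-hardness factor |
|---|---|
| (P1) | $2-\varepsilon$: Buchin, Ophelders and Speckmann [BOS] |
| (P2)–(P4) | $3-\varepsilon$: Agarwal, Fox, Nath, Sidiropoulos and Wang [AFNSW]; Schmiedl [Sch]; see also [TW] |
| (P5) | $3-\varepsilon$: Bjerkevik, Botnan and Kerber [BBK] |

To my knowledge, a constant-factor approximation had not been excluded for any of these problems, nor for $d_{GH}$ of arbitrary finite metric spaces. See [BGP] for a recent account and for additive hardness on unweighted graphs. For (P2) and (P4), [AFNSW] gives an $O(\min\{n,\sqrt{rn}\})$-approximation, where $r$ is the ratio of the longest edge to the shortest.

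### New results

One part of our theorem uses the following hypothesis.

> **(L)** There is no constant $c$ and polynomial-time algorithm that, given an integer lattice, a target and a positive integer $\rho$ of total bit length $S$, distinguishes $\ell_\infty$-distance at most $\rho$ from distance greater than $S^c\rho$.

If (L) fails, decisional Learning With Errors is easy for some polynomial modulus. Indeed, take $2d$ samples in dimension $d$, errors at most $d$, and a prime modulus $q\approx d^{c'}$ with $c'$ large. Then $S=O(d^2\log q)$, and by counting, most uniform targets are at distance greater than $\sqrt q/8$ from the sample lattice.

**Theorem 1.** *Fix $\varepsilon>0$ and any of the problems (P1)–(P5).*

1. *It is NP-hard to distinguish distance at most $1$ from distance greater than $n^{1/3-\varepsilon}$.*
2. *Under (L), there is no polynomial-time $n^{1-\varepsilon}$-approximation.*
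3. *There is a polynomial-time $O(n)$-approximation. For (P1), this part assumes $\Sigma=S^2$ and $G=\mathrm{Homeo}(S^2)$.*

*For (P5), parts 1 and 2 hold over every field and for interval-decomposable modules.*

Parts 1 and 2 are the main results. Part 3 is elementary and partly known. It shows that the exponent in part 2 is optimal.

**Corollary 2 (no efficient dictionary).** *In (P1), suppose a polynomial-time algorithm chooses a family $\mathcal F$, possibly depending on the input, and computes $D^{\mathcal F}_{match}$. It cannot guarantee $D^{\mathcal F}_{match}\ge d_G/n^{1/3-\varepsilon}$ unless $\mathrm P=\mathrm{NP}$. It cannot guarantee $D^{\mathcal F}_{match}\ge d_G/n^{1-\varepsilon}$ unless (L) fails.*

This follows from $D^{\mathcal F}_{match}\le d_G$. The same limitation applies to every efficiently computable lower bound for any of the five distances.

The lower bounds come from a single reduction. A *signed system* is a list of equations $\pm x_{j_1}\pm\dots\pm x_{j_t}=b$ with $t\ge1$ and $b\in\{0,1\}$. Variables may repeat within an equation. The *size* is the total number of terms. A solution is *ternary* if its entries lie in $\{-1,0,1\}$.

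**Theorem 3.** *Given a signed system of size $s\ge2$ and an integer $K\ge1$, one can construct in time $\mathrm{poly}(s,K)$ an instance of each of (P1)–(P5), with $n=O(Ks\log s)$, such that:*

- *if the system has a ternary solution, the distance is at most $1$;*
- *if the distance is less than $K/3$, the system has an integer solution with $\|x\|_\infty\le K$.*

Each variable becomes a conveyor belt carrying one strand of particles for each equation in which it occurs. The value of the variable is the displacement of the belt. The strands are tied together in the middle of the belt. The ties weaken gradually towards the ends, where particles can pass between belts, and conservation of particles enforces the equations.

The construction is reminiscent of flows with homologous arcs [Sa]. To recover an integer displacement from a linear map, we use a rank version of the flow index of a banded operator [Ki, GNVW].

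## 2. Belts

### Normal form

Replace a variable with $t$ occurrences by variables $x_1,\dots,x_{2t}$ and equations $x_a+x_{a+1}=0$. Replace its $a$-th signed occurrence by $x_{2a-1}$ if the sign is positive, and by $x_{2a}$ otherwise. Solutions correspond and have the same sup norm.

We now have $m=2s$ variables and $R\le3s$ equations
$$\sum_{j\in S_r}x_j=b_r\qquad(1\le r\le R).\tag{1}$$
Give the original equations *type* 1. Give the new equations type 2 or 3 according to the parity of $a$. Each variable lies in at least one equation, and in at most one equation of each type.

### Particles and bundles

Put $L=4K$ and $h(i)=L-|i|$ for integers $|i|\le L$. Let $\beta_j$ be the $\lceil\log_2m\rceil$-bit expansion of $j-1$, followed by its complement.

For $j\in S_r$ and $|i|\le L$, the *particle* $(r,j,i)$ has equation $r$, variable $j$, position $i$ and *colour*
$$c(r,j,i)=\big(rL,\ (R-r)L,\ L+i,\ L-i,\ h(i)\beta_j,\ L\mathbf 1-h(i)\beta_j\big).$$
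Its type is the type of $r$. Colours have $\kappa=O(\log s)$ coordinates, all in $[0,C]$ with $C=(R+2)L$. We compare colours in the sup norm. At $i=\pm L$ the colour does not depend on $j$, and we denote it by $c(r,\pm)$.

The *bundle* $B(j,i)$ consists of the particles $(r,j,i)$ with $j\in S_r$. Its *strength* is $h(i)$.

We define two configurations $\mathcal X$ and $\mathcal Y$. Both contain all the bundles $B(j,i)$. For each $r$ with $b_r=1$, each also contains an extra bundle of strength $0$, consisting of one particle with equation $r$. In $\mathcal X$ this particle has position $-L$ and colour $c(r,-)$. In $\mathcal Y$ it has position $L$ and colour $c(r,+)$.

Colours have two properties.

**(C1)** If $c\le c'+K\mathbf 1$ coordinatewise, then $\|c-c'\|_\infty\le K$. This holds because the coordinates come in pairs with constant sums.

**(C2)** Two particles with colours within $K$ have the same equation and positions within $K$. If one of them has position $|i|\le2K$, they also have the same variable. Indeed, for $j'\ne j$ some coordinate is $1$ in $\beta_j$ and $0$ in $\beta_{j'}$, while $h(i)\ge2K$.

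**Lemma 4.** *Suppose (1) has a ternary solution. Then there are a bijection $\pi$ between the particles of $\mathcal X$ and $\mathcal Y$, and a partial matching of their bundles, such that:*

- *$\pi$ preserves equations and changes colours by at most $1$;*
- *$\pi$ maps each matched bundle onto its partner, and their strengths differ by at most $1$;*
- *all unmatched bundles have strength $0$.*

*Proof.* Match $B(j,i)$ with $B(j,i+x_j)$ whenever both exist, and match their particles by equation. Apart from the extra bundles, this leaves $B(j,x_jL)$ in $\mathcal X$ and $B(j,-x_jL)$ in $\mathcal Y$, for each $x_j\neq0$.

Fix $r$, and let $p_\pm$ count the $j\in S_r$ with $x_j=\pm1$. Then $p_+=p_-+b_r$. Including the extra particles, each configuration therefore has exactly $p_+$ remaining particles of colour $c(r,+)$ and $p_+$ of colour $c(r,-)$. Match these by colour. ∎

Let $X_r$ and $Y_r$ be the sets of particles with equation $r$ in $\mathcal X$ and $\mathcal Y$.

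**Lemma 5 (index lemma).** *Let $\Bbbk$ be any field. Suppose there are invertible linear maps $F_r:\Bbbk^{X_r}\to\Bbbk^{Y_r}$ such that:*

*(i) nonzero entries of $F_r$ and $F_r^{-1}$ join only particles whose colours are within $K$;*

*(ii) for $|i|,|i'|\le2K$, the entry of $F_r$ from $(r,j,i)$ to $(r,j,i')$ is the same for all $r$ with $j\in S_r$.*

*Then (1) has an integer solution with $\|x\|_\infty\le K$.*

*Proof.* Let $A_j$ be the matrix of the entries in (ii), with columns $-2K\le i<0$ and rows $-K\le i'<K$. Define
$$x_j=\operatorname{rank}A_j-K\in[-K,K].$$

Fix $r$. Let $E_t\subset\Bbbk^{Y_r}$ be spanned by the particles of position less than $t$. Let $V$ be the image under $F_r$ of the span of the particles of negative position. Then
$$\dim V=|S_r|L+b_r,\qquad \dim E_{-K}=|S_r|(L-K).$$
By (C2), condition (i) for $F_r$ gives $V\subset E_K$, and condition (i) for $F_r^{-1}$ gives $E_{-K}\subset V$.

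Hence $\dim(V/E_{-K})$ is the rank of the submatrix of $F_r$ with columns of negative position and rows of position in $[-K,K)$. By (C2), this submatrix is the block sum of the $A_j$ for $j\in S_r$, together with zero columns. Therefore
$$\sum_{j\in S_r}\operatorname{rank}A_j=|S_r|K+b_r,$$
which is equation $r$ of (1). ∎

## 3. Proof of Theorem 3 for (P1)–(P4)

Put $W=C+2L$ and $H=(\kappa+2)W$. To a configuration, associate the following rooted tree with heights.

- The root has height $H$. It has one child for each bundle, at height $H$ minus the bundle's strength.
- A bundle node has one child $v_\kappa(p)$ for each of its particles $p$.
- For $1\le l\le\kappa$, the node $v_l(p)$ has height $lW+c_l(p)$. Its children are a leaf and $v_{l-1}(p)$.
- The node $v_0(p)$ is also a leaf. All leaves have height $0$.

The two trees have $O(Ks\log s)$ nodes and equally many leaves. The height of the lowest common ancestor defines ultrametrics $u,u'$ on their leaf sets. Nonzero distances lie in the bands $[lW,lW+C]$, for $1\le l\le\kappa$, and $[H-L,H]$. These bands are more than $K$ apart. Define
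$$\Delta=\min_{\pi}\max_{y,z}|u(y,z)-u'(\pi y,\pi z)|,$$
where $\pi$ ranges over bijections of the leaves.

**Lemma 6.** *If (1) has a ternary solution, then $\Delta\le1$. If $\Delta\le K$, then (1) has an integer solution of norm at most $K$.*

*Proof.* For the first claim, apply Lemma 4. Delete the unmatched bundle nodes and attach their children to the root. The deleted nodes have height $H$, so $u$ and $u'$ do not change. The particle bijection now induces an isomorphism of rooted trees that changes heights by at most $1$.

For the second claim, let $\pi$ have distortion at most $K$. It preserves the band of every distance. Particles correspond to the classes of the relation $u\le\kappa W+C$, so $\pi$ induces a bijection of particles. Within a particle $p$, the only distance in band $l$ is $lW+c_l(p)$. Thus colours change by at most $K$. By (C2) we obtain permutation matrices $F_r$ satisfying (i).

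If $|i|\le2K$, any two leaves below $B(j,i)$ have distance at most $H-2K$. Their images have distance less than $H$, so they lie below a common bundle. Hence if one particle $(r,j,i)$ is sent to $(r,j,i')$, every particle $(r',j,i)$ is sent to $(r',j,i')$. This is (ii), and Lemma 5 applies. ∎

It remains to show that each distance is at most $1$ when a ternary solution exists, and that distance less than $K/3$ implies $\Delta\le K$.

**Ultrametric spaces (P3).** We have $d_{GH}\le\Delta/2$. Nonzero distances are at least $W>K$, so every correspondence of distortion at most $K$ is a bijection.

**Merge trees (P2).** Let $M(t)$ be the set of classes of the relation $u\le t$ for $t\ge0$, and the empty set for $t<0$. Define $M'$ likewise from $u'$. A bijection of distortion $\Delta$ induces a $\Delta$-interleaving.

Conversely, $M(t)$ and $M'(t)$ are the leaf sets for $0\le t\le2K$. A $K$-interleaving therefore gives mutually inverse bijections of the leaves. By naturality, each increases distances by at most $K$. So $\Delta\le K$.

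**Metric trees (P4).** Give each edge its height difference as length, and contract edges of length zero. Write $(y,t)$ for the point at height $t\in[0,H]$ above the leaf $y$. The distance from $(y,t)$ to $(z,t')$ is
$$2\max\{u(y,z),t,t'\}-t-t'.\tag{2}$$
The correspondence $(y,t)\sim(\pi y,t)$ shows that $d_{GH}\le\Delta$.

Conversely, take a correspondence of distortion $\eta\le2K/3$. Every leaf $y$ has another leaf at distance $2H$. By (2), any partner of $y$ has height at most $\eta$. Choose a partner and let $\pi y$ be the leaf below it. Then
$$|2u(y,z)-2u'(\pi y,\pi z)|\le3\eta\le2K.$$
Since $W>K$, the map $\pi$ is injective, hence bijective. So $\Delta\le K$.

**Functions on a surface (P1).** For each non-root node $v$, choose axis-parallel rectangles $Q_v^-\subset\operatorname{int}Q_v^+$. Require the outer rectangles of the children of each node $v$ to be disjoint and to lie in $\operatorname{int}Q_v^-$. For the root, use $Q$ as the inner rectangle. A depth-first traversal gives such rectangles on a grid of polynomial size.

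On the annulus $A_v=Q_v^+\setminus\operatorname{int}Q_v^-$, let $\theta_v$ be $0$ on the inner boundary, $1$ on the outer boundary, and affine on each of the four trapezoids. Define a function by:

- the value $H$ outside $Q$;
- the value $\operatorname{ht}(v)$ on $Q_v^-$ minus the outer rectangles of the children of $v$;
- the value $(1-\theta_v)\operatorname{ht}(v)+\theta_v\operatorname{ht}(\operatorname{parent}v)$ on $A_v$.

The two trees give piecewise linear functions $\varphi,\psi$ with $O(Ks\log s)$ vertices. Their sublevel merge trees are $M$ and $M'$. A homeomorphism $g$ with $\|\varphi-\psi\circ g\|_\infty\le K$ induces a $K$-interleaving of these, and so gives $\Delta\le K$.

Now suppose a ternary solution exists. Deleting the unmatched bundle nodes, as in Lemma 6, does not change the functions. Let $v\mapsto v'$ be the resulting tree isomorphism. Let $g$ be the identity outside $\operatorname{int}Q$. On each $A_v$, let $g$ be an orientation-preserving homeomorphism onto $A_{v'}$ with $\theta_{v'}\circ g=\theta_v$.

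Corresponding remaining regions are discs with equally many holes, and the prescribed boundary maps respect boundary orientations. By the classification of surfaces, they extend to homeomorphisms of these regions. The resulting $g$ is supported in $Q$ and satisfies $\|\varphi-\psi\circ g\|_\infty\le1$. ∎

## 4. Proof of Theorem 3 for (P5)

In this section $\Bbbk$ is any field.

### Modules from sequences

Put $\ell=3\kappa+2$. For an integer sequence $f\in[0,W]^\ell$ and $1\le k\le\ell$, define
$$z_k=(kW,-kW),\qquad g_k=z_k-f_k\mathbf 1 .$$
Let $Z$ be the upset of $\mathbb R^2$ generated by the $z_k$. Let $U_f\supset Z$ be the upset generated by the $g_k$. Let $I_f=\Bbbk[U_f]/\Bbbk[Z]$ be the module that equals $\Bbbk$ on $U_f\setminus Z$, with identity maps, and is zero elsewhere.

The indices $k$ with $g_k$ below a given point are consecutive. Hence $I_f$ has a presentation of size $O(\ell)$: generators $e_k$ at $g_k$, relations $e_k=e_{k+1}$ at $g_k\vee g_{k+1}$, and relations $e_k=0$ at $z_k$.

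We need four facts.

**(M1)** If $\|f-f'\|_\infty\le1$, then $I_f$ and $I_{f'}$ are $1$-interleaved. Indeed, translation by $\mathbf 1$ maps each of $U_f,U_{f'}$ into the other, and maps $Z$ into itself.

**(M2)** For $t>0$, the point $z_k-t\mathbf 1$ lies outside $Z$, and it lies in $U_f$ exactly when $t\le f_k$. Indeed, $g_l\le z_k-t\mathbf 1$ means $|l-k|W\le f_l-t$, which forces $l=k$. Taking $f=0$ gives the claim about $Z$.

**(M3)** If $f_k,f_{k+1}>t\ge0$, then $(g_k\vee g_{k+1})+t\mathbf 1\notin Z$. Its first coordinate is less than $(k+1)W$, and its second is less than $-kW$.

**(M4)** $I_f$ is the direct sum of the modules $I_{f'}$, where $f'$ ranges over the maximal runs of positive entries of $f$, extended by zeros. Each summand is an interval module.

To see (M4), note that generators with $f_k=0$ lie in $Z$. A point above generators from two different runs lies above an intervening $z_k$. So the supports belonging to different runs are disjoint and mutually incomparable. Each support is order-convex, and it is connected by (M3) with $t=0$.

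### The construction

To a bundle $B$ of strength $h$, assign the sequence
$$f^B=(\text{block}_1,\ h,\ \text{block}_2,\ h,\ \text{block}_3).$$
Each block has length $\kappa$. Block $\tau$ is $2L\mathbf 1+c(p)$ if $B$ has a particle $p$ of type $\tau$, and is $h\mathbf 1$ otherwise. Set
$$M=\bigoplus_{B\in\mathcal X}I_{f^B},\qquad N=\bigoplus_{B\in\mathcal Y}I_{f^B}.$$
These modules are interval-decomposable and have presentations of size $O(Ks\log s)$.

### A ternary solution gives a 1-interleaving

Apply Lemma 4. Matched bundles give $1$-interleaved summands by (M1). By (M4), a bundle of strength zero splits into one summand per particle, determined by that particle's type and colour. The bijection $\pi$ pairs these remaining summands, and (M1) applies again. Thus $d_I(M,N)\le1$.

### A $K$-interleaving gives an integer solution

First consider any morphism $I_f\to I_{f'}(\cdot+K\mathbf 1)$. At a point $p\in U_f$ with $p+K\mathbf 1\notin Z$, it acts by a scalar $\lambda(p)$, which we take to be zero if the target space is zero. Every structure map of $I_{f'}$ that ends outside $Z$ is an inclusion of subspaces of $\Bbbk$. Naturality therefore gives $\lambda(p)=\lambda(p')$ for any two comparable points of this kind.

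For $f_k>K$, put $\lambda_k=\lambda(g_k)$. Facts (M3) and (M2) give, respectively,
$$f_k,f_{k+1}>K\ \Longrightarrow\ \lambda_k=\lambda_{k+1},\qquad\qquad \lambda_k\ne0\ \Longrightarrow\ f_k\le f'_k+K.\tag{3}$$

Now suppose $M$ and $N$ are $K$-interleaved. Let $k_\tau$ be the first index of block $\tau$. By (M2), for $L<t\le2L$ the spaces of $M$ and $N$ at $z_{k_\tau}-t\mathbf 1$ have the particles of type $\tau$ as bases. The structure maps along this segment are identities. Since $2L-2K>L$, the two interleaving maps at $t=2L$ are mutually inverse matrices. Call them $F^\tau$ and $(F^\tau)^{-1}$.

The entry of $F^\tau$ from $p\in B$ to $p'\in B'$ is the scalar $\lambda_{k_\tau}$ of the component $I_{f^B}\to I_{f^{B'}}(\cdot+K\mathbf 1)$. If it is nonzero, applying (3) throughout block $\tau$ gives $c(p)\le c(p')+K\mathbf 1$. By (C1), the colours are within $K$. The same argument applies to the inverse. By (C2), the matrices $F^\tau$ split into invertible blocks $F_r$ satisfying condition (i) of Lemma 5.

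Finally, if $|i|\le2K$, every entry of $f^{B(j,i)}$ exceeds $K$. By (3), the scalar $\lambda_k$ of any component leaving this summand is independent of $k$, and hence of the type. This is condition (ii). Lemma 5 completes the proof of Theorem 3. ∎

## 5. Hard signed systems

### 5.1 Proof of Theorem 1(1)

**Proposition 7.** *For every $\varepsilon>0$, it is NP-hard to distinguish signed systems of size $s$ that have a ternary solution from those that have no integer solution of norm at most $s^{1/2-\varepsilon}$.*

Theorem 1(1) follows by taking $K=\lfloor s^{1/2-\varepsilon}\rfloor$ in Theorem 3. Then $n=O(s^{3/2})$, so $K/3>n^{1/3-\varepsilon}$ for large $s$.

The proof is a variant of Song's closest vector reduction [So], explained by Gao [Ga], which improved the first polynomial gap of OpenAI [O]. The moment equations below are Song's. The interpolation argument comes from Parvaresh–Vardy codes [PV, GUV], and the use of a Hadamard matrix follows [ABSS, Di]. We need a gap measured against the total number of terms rather than the dimension, so we give a full proof.

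*Proof.* We reduce from the NP-complete problem of solving quadratic equations over $\mathbb F_2$. Write them as
$$\sum_{0\le i,j<N}a_{ij}w_iw_j=0,\qquad w_0=1.$$
After removing linear dependencies there are at most $N^2$ equations. Fix a large constant $k$, and assume $N$ is large in terms of $k$.

Put $D=N^k$ and $J=D^k$. Let $q$ be the least power of two exceeding $3kDN$. Construct a degree-$N$ extension $\mathbb E=\mathbb F_q(\xi)$, which takes deterministic polynomial time [Sh]. For $\alpha\in\{0,\dots,3D-1\}^k$, put
$$\nu(\alpha)=\sum_{t=0}^{k-1}\alpha_tD^t<6J .$$

**Step 1: a linear system over $\mathbb F_2$.** The unknowns are functions $u^{ij}:\mathbb F_q^k\to\mathbb E$ and elements $\sigma^{ij}_\nu\in\mathbb E$ for $0\le\nu<6J$. Both are symmetric in $i,j$. For all $\alpha$ as above, impose
$$\sum_{y\in\mathbb F_q^k}u^{ij}(y)\,y^\alpha=\sigma^{ij}_{\nu(\alpha)}.\tag{4}$$
For $0\le\nu<J$ and each quadratic equation, also impose
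$$\sigma^{00}_0=1,\qquad \sigma^{ij}_{2\nu}=(\sigma^{ij}_\nu)^2,\qquad \sigma^{0j}_{\nu+1}=\sum_i\xi^i\sigma^{ij}_\nu,\qquad \sum_{i,j}a_{ij}\sigma^{ij}_\nu=0.\tag{5}$$
Squaring is $\mathbb F_2$-linear, so these are affine equations in the bits of the unknowns.

**Step 2: a solution $w$ gives a sparse $u$.** Put $\omega=\sum_iw_i\xi^i$ and $\sigma^{ij}_\nu=w_iw_j\omega^\nu$. These satisfy (5).

For $0\le t<k$, let $Y_t\in\mathbb F_q[X]$ have degree less than $N$ and satisfy $Y_t(\xi)=\omega^{D^t}$. Write $Y=(Y_0,\dots,Y_{k-1})$. Each $Y^\alpha$ has degree less than $q$. Lagrange interpolation therefore gives $\mu_a\in\mathbb E$, independent of $\alpha$, with
$$\omega^{\nu(\alpha)}=Y(\xi)^\alpha=\sum_{a\in\mathbb F_q}\mu_aY(a)^\alpha .$$
Thus $u^{ij}(y)=w_iw_j\sum_{a:Y(a)=y}\mu_a$ satisfies (4). In total, $u$ has at most $U=N^3q\log_2q$ nonzero bits.

**Step 3: a sparse $u$ gives a solution $w$.** Suppose (4) and (5) hold and $u$ has fewer than $J$ nonzero bits. By counting dimensions, some nonzero polynomial $\sum_{\alpha\in[0,D)^k}p_\alpha y^\alpha$ vanishes on the supports of all the $u^{ij}$. The polynomial
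$$P(T)=\sum_\alpha p_\alpha T^{\nu(\alpha)}$$
is nonzero and has degree less than $J$.

Every integer $0\le t<2J$ equals $\nu(\alpha')$ for some $\alpha'\in[0,2D)^k$. Applying (4) to the exponents $\alpha+\alpha'$ gives the recurrence
$$\sum_\alpha p_\alpha\,\sigma^{ij}_{\nu(\alpha)+t}=0 .$$
Hence there are $\overline{\mathbb E}$-linear functionals $\Lambda^{ij}$ on $\mathcal A=\overline{\mathbb E}[T]/(P)$ with $\Lambda^{ij}(T^\nu)=\sigma^{ij}_\nu$ for all $\nu<2J$.

The powers $T^\nu$ with $\nu<J$ span $\mathcal A$. So (5) gives $\Lambda^{00}(1)=1$ and, for all $f\in\mathcal A$,
$$\Lambda^{ij}(f^2)=\Lambda^{ij}(f)^2,\qquad \Lambda^{0j}(Tf)=\sum_i\xi^i\Lambda^{ij}(f),\qquad \sum_{i,j}a_{ij}\Lambda^{ij}(f)=0.$$
By the first identity, each $\Lambda^{ij}$ kills nilpotents and sends idempotents into $\mathbb F_2$.

By the Chinese remainder theorem, $1$ is a sum of idempotents $e_\zeta$, one for each root $\zeta$ of $P$, with $(T-\zeta)e_\zeta$ nilpotent. Choose $\zeta$ with $\Lambda^{00}(e_\zeta)=1$, and put $v_{ij}=\Lambda^{ij}(e_\zeta)\in\mathbb F_2$. The second identity gives
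$$\zeta v_{0j}=\sum_i\xi^iv_{ij}.$$
Taking $j=0$ gives $\zeta=\sum_i\xi^iv_{i0}$. The powers $1,\dots,\xi^{N-1}$ are linearly independent, so $v_{ij}=v_{i0}v_{j0}$. By the third identity, $w_i=v_{i0}$ solves the quadratic system.

**Step 4: few terms.** Compute the left side of (4) by summing over one coordinate of $y$ at a time, introducing new unknowns for the partial transforms. For each pair $(i,j)$ there are $k$ rounds. Since $3D\le q$, each round has at most $q^k$ equations of $q+1$ terms.

Writing an equation over $\mathbb E$ in bits multiplies its number of terms by at most $(N\log_2q)^2$. Including (5), the binary system therefore has at most $N^{k^2+O(k)}$ terms. Here and below, the constants in exponents are absolute.

**Step 5: passage to integers.** Replace each binary equation $\sum_{j\in S}x_j=b$ by the integer equation
$$\sum_{j\in S}x_j-\sum_{l=0}^{|S|}(y_l+y_l)=b,$$
with fresh variables $y_l$. Every binary solution extends to a ternary solution, and every integer solution reduces modulo $2$ to a binary solution.

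Let $z$ list the integer variables representing the bits of $u$, padded with zeros to the next power of two, $2^r$. Add equations computing the Walsh–Hadamard transform $\widehat z$ by the usual $r2^r$ additions and subtractions. Represent every intermediate value and every output as a sum of $U$ fresh variables. The resulting signed system has size $s\le N^{k^2+O(k)}$.

Each computed value is a signed sum of distinct entries of $z$. For the solution from Step 2, it has absolute value at most $U$. So a solvable quadratic system gives a ternary solution.

Conversely, an integer solution of norm less than $\sqrt J/U$ satisfies
$$\|z\|_2^2=2^{-r}\|\widehat z\|_2^2\le\|\widehat z\|_\infty^2<J.$$
Thus $z$ has fewer than $J$ nonzero entries, and Step 3 solves the quadratic system. Finally, $\sqrt J/U\ge N^{k^2/2-O(k)}$, which exceeds $s^{1/2-\varepsilon}$ when $k$ is large enough. ∎

### 5.2 Proof of Theorem 1(2)

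Consider a lattice basis $B$, a target $t$ and a radius $\rho$, all integral and of total bit length $S$. We seek integer vectors $z,e$ with $Bz-e=t$ and $\|e\|_\infty\le\rho$. By Cramer's rule, any such $z$ has entries of absolute value less than $2^p$, where $p=\mathrm{poly}(S)$. Substitute
$$z_j=\sum_{0\le l<p}2^lz_{jl},\qquad e_i=\sum_{1\le 2^l\le\rho}2^le_{il}.$$
Distance at most $\rho$ gives a ternary solution in the new variables. An integer solution of norm at most $K$ gives distance at most $2K\rho$.

It remains to remove the large coefficients. Write an equation as $\sum_{j=1}^ma_jx_j=a_0$ with $a_0\ge0$. Expand $a_j=\sum_{l<p'}2^la_{jl}$, with $a_{jl}\in\{0,\pm1\}$ and $a_{0l}\in\{0,1\}$. Replace the equation by
$$\sum_{j=1}^ma_{jl}x_j+\gamma_l-2\gamma_{l+1}=a_{0l}\qquad(0\le l<p').$$
Here $\gamma_0=\gamma_{p'}=0$, and every other carry $\gamma_l$ is a sum of $m+1$ fresh variables.

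Summing with weights $2^l$ recovers the original equation. Conversely, a ternary solution of the original equation determines the carries
$$\gamma_l=2^{-l}\sum_{l'<l}2^{l'}\Big(\sum_{j=1}^m a_{jl'}x_j-a_{0l'}\Big).$$
These are integers of absolute value at most $m+1$, so the solution extends to a ternary one.

We obtain a signed system of size $s=\mathrm{poly}(S)$ that does not depend on $K$. By padding, we may assume $s$ is large. Apply Theorem 3 with $K=s^{\lceil2/\varepsilon\rceil}$. Then
$$n^{1-\varepsilon}=O(K^{1-\varepsilon}s\log s)<K/3.$$
An $n^{1-\varepsilon}$-approximation would distinguish lattice distance at most $\rho$ from distance greater than $2K\rho$ in polynomial time. Since $K=\mathrm{poly}(S)$, this contradicts (L). ∎

## 6. Proof of Theorem 1(3)

For (P4), the $O(n)$-approximation is the result of [AFNSW] quoted in the introduction. We treat the other four problems together.

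Let $V$ be the set of numbers that occur in either input as vertex values, node heights, distances (including $0$) or coordinates of grades. Then $|V|=O(n)$. For $\gamma\ge0$, split the sorted set $V$ into clusters by cutting every gap longer than $\gamma$. Each cluster has diameter at most $|V|\gamma$. Let $t_1<\dots<t_k$ be the maxima of the clusters.

Define the *coarse object* of an input as follows.

- For a merge tree or a module, take its restriction to $\{t_a\}$ or to $\{t_a\}^2$.
- For an ultrametric, take the sets of classes of the relations $u\le t_a$, with the maps between them.
- For a function $\varphi$ on $S^2$, let $s_1<\dots<s_{k-1}$ be the midpoints of the cut gaps, with $s_0=-\infty$ and $s_k=\infty$. Take the tree whose vertices are the components of $\varphi^{-1}[s_{a-1},s_a]$, labelled $a$, and whose edges are the circles of the level sets $\varphi^{-1}(s_a)$.

Isomorphism of coarse objects can be tested in polynomial time. This is standard for labelled trees. For finite-dimensional modules over a finite field it is the theorem of [BL]. Write $d$ for the distance between the inputs.

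**(A) If the coarse objects are isomorphic, then $d\le2|V|\gamma$.**

For merge trees and modules, round every value up to its cluster maximum. This moves each input by at most $|V|\gamma$, and the rounded object is determined by the coarse one.

For ultrametrics, relate points whose classes at level $t_1$ correspond. Corresponding distances then lie in the same cluster.

For functions, the preimage of a cut gap is a union of open annuli foliated by level circles. Shrink these annuli slightly and match them by homeomorphisms preserving level and orientation. Extend over the remaining pieces, which are spheres with holes. The error exceeds $|V|\gamma$ by an arbitrarily small amount.

**(B) If $d<\infty$ and every cut gap is longer than $10d$, then the coarse objects are isomorphic.**

Choose $\delta>d$ such that every cut gap is longer than $10\delta$. For merge trees and modules, the structure maps from each grid point to its translates by at most $2\delta\mathbf 1$ are isomorphisms. So a $\delta$-interleaving induces an isomorphism of the restrictions.

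For ultrametrics, a correspondence of distortion at most $2\delta$ keeps every distance in its cluster.

For functions, take $g$ with $\|\varphi-\psi\circ g\|_\infty\le\delta$. Let $I$ be $[s_{a-1},s_a]$ or $\{s_a\}$, and let $I^\delta$ be its $\delta$-neighbourhood. Then
$$\varphi^{-1}(I)\subset(\psi\circ g)^{-1}(I^\delta)\subset\varphi^{-1}(I^{2\delta}),$$
and the same holds with the two functions exchanged. Thickening $I$ by at most $2\delta$ does not change the components of either preimage. These inclusions therefore give compatible bijections of vertices and edges.

**The algorithm.** Try $\gamma=0$ and every gap length of $V$. If no value gives isomorphic coarse objects, then $d=\infty$ by (B) applied with no cuts. Otherwise, take the least successful $\gamma$ and output $2|V|\gamma$, which is at least $d$ by (A).

If $\gamma=0$, the output is exact. If $\gamma>0$, the preceding candidate failed and all its cut gaps had length at least $\gamma$. Then (B) gives $d\ge\gamma/10$. So the output is at most $20|V|\,d$. ∎

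It remains open whether NP-hardness itself holds for exponents between $1/3$ and $1$.
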